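\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,scale={0.72,0.74}]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title[The annealed charged polymer: a short proof]{A short proof of the spectral representation for the annealed charged polymer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caravenna, den Hollander, P\'etr\'elis and Poisat proved that the annealed free energy of a one-dimensional polymer with i.i.d.\ charges exists and has a \emph{spectral representation} in terms of an explicit infinite matrix. We give a short and elementary proof under the same hypotheses. When the last departure from each site is deleted, all sites contribute the same symmetric matrix, and the endpoints of the polymer only insert \emph{shifts}, which cannot increase the norm. No branching process and no spectral theory in infinite dimensions is needed.

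With standard spectral and renewal theory added, the same formula gives short proofs of the properties of the \emph{critical curve}, of the fact that the transition is \emph{first order}, and of the laws of large numbers for the speed and the charge, including at criticality.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

The shape of a charged chain molecule results from a competition between attraction and repulsion. Kantor and Kardar~\cite{KK} proposed a lattice model for this competition: the molecule is a random walk, the charges are random, and two monomers interact when they occupy the same site.

Caravenna, den Hollander, P\'etr\'elis and Poisat~\cite{CHPP} determined the phase diagram of the \emph{annealed} model on $\Z$. Their analysis rests on \cite[Theorem 1.1]{CHPP}, which says that the free energy exists and expresses it through the spectral radius of an infinite matrix $A$. Existence is already an issue, because an interaction of mixed sign gives no evident sub- or supermultiplicativity. In higher dimensions it is left open in~\cite{BHP}.

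We reprove this theorem by means of two observations.
\begin{itemize}
\item[(1)] The total weight of the paths with given range and endpoints is an entry of a product of copies of $A$ and of shifts. If $\|A\|\le1$, then this weight is at most $1$.
\item[(2)] For bridges there are no shifts. If the weights of the bridges are summable, then the symmetry of $A$ forces $\|A\|\le 1$.
\end{itemize}
So all paths together grow at the same exponential rate as bridges, and the norm of $A$ identifies this rate.

Section~\ref{ss:model} sets up the model, Section~\ref{ss:thms} states the results, and Section~\ref{ss:disc} relates the argument to earlier work. The whole proof of the spectral representation is in Section~\ref{s:free}, apart from one short estimate placed in Appendix~\ref{app}. Section~\ref{s:phase} treats the phase transition. No result of \cite{CHPP} is used.

\subsection{Model and assumptions}\label{ss:model}

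Write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. The \emph{polymer} is a simple random walk $S$ on $\Z$ started at $0$, with law $\mathrm P$ and local times $L_n(x)=\sum_{k=1}^n\ind_{\{S_k=x\}}$. The \emph{charges} $(\omega_k)_{k\in\N}$ are i.i.d.\ with law $\bbP$, and satisfy
\[
M(t)=\bbE[e^{t\omega_1}]<\infty\quad(t\in\R),\qquad \bbE[\omega_1]=0,\qquad \bbE[\omega_1^2]=1 .
\]
Put $\Omega_n=\omega_1+\dots+\omega_n$. Let $\bbP^\delta$ be the i.i.d.\ law whose marginal is tilted by $e^{\delta\omega_1}/M(\delta)$, and let $f(\delta)=-\log M(\delta)$. For a charge bias $\delta\in\R$ and an inverse temperature $\beta>0$, the Hamiltonian and the \emph{annealed partition function} are
\[
H_n=\sum_{x\in\Z}\Big(\sum_{k=1}^n\omega_k\ind_{\{S_k=x\}}\Big)^2,
\qquad
\Z_n^{\delta,\beta}=(\bbE^\delta\times\mathrm E)\big[e^{-\beta H_n}\big].
\]
The \emph{annealed polymer measure} $\bbP_n^{\delta,\beta}$ has density $e^{-\beta H_n}/\Z_n^{\delta,\beta}$ with respect to $\bbP^\delta\times\mathrm P$. Given $S$, different sites carry independent charges. Hence
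\begin{equation}\label{eq:Z}
Z_n^*:=e^{-nf(\delta)}\,\Z_n^{\delta,\beta}
=(\bbE\times\mathrm E)\big[e^{\delta\Omega_n-\beta H_n}\big]
=\mathrm E\Big[\prod_{x\colon L_n(x)>0}g(L_n(x))\Big],
\end{equation}
where the \emph{weight function} is
\[
g(\ell)=\bbE\big[e^{\delta\Omega_\ell-\beta\Omega_\ell^2}\big],\qquad \ell\in\N .
\]
We display the parameters only when needed.

\subsection{Theorems: free energy and phase transition}\label{ss:thms}

For $\mu\in\R$ and $i,j\in\N_0$, define
\begin{equation}\label{eq:A}
U(i,j)=\binom{i+j}{i}2^{-(i+j+1)},\qquad
A_\mu(i,j)=e^{-\mu(i+j+1)}\,g(i+j+1)\,U(i,j).
\end{equation}
This is the matrix $A_{\mu,\delta,\beta}$ of \cite{CHPP}. Let $\lambda(\mu)=\lambda_{\delta,\beta}(\mu)\in(0,\infty]$ be its operator norm on $\ell^2(\N_0)$, which is the supremum of the norms of its finite upper-left corners. We show in Section~\ref{ss:concl} that $\lambda$ is finite and strictly decreasing on $[0,\infty)$. There it equals the spectral radius, because $A_\mu$ is symmetric. Let $\mu(\delta,\beta)$ be the solution in $[0,\infty)$ of $\lambda_{\delta,\beta}(\mu)=1$, and put $\mu(\delta,\beta)=0$ if there is none.

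The main result is \cite[Theorem 1.1]{CHPP}, stated there for $\delta\ge0$.

\begin{theorem}\label{thm:main}
For all $\delta\in\R$ and $\beta>0$, the limit
\[
F(\delta,\beta)=\lim_{n\to\infty}\frac1n\log\Z_n^{\delta,\beta}
\]
exists and satisfies $f(\delta)\le F(\delta,\beta)\le0$. The excess free energy $F^*(\delta,\beta)=F(\delta,\beta)-f(\delta)$ is convex in $(\delta,\beta)$, and
\[
F^*(\delta,\beta)=\mu(\delta,\beta).
\]
\end{theorem}

The next two results correspond to \cite[Theorems 1.2--1.4 and 1.9]{CHPP}. They concern the quadrant $\mathcal Q=[0,\infty)\times(0,\infty)$. Derivatives in $\mu$ at $\mu=0$ are taken from the right.

\begin{theorem}\label{thm:curve}
There is a continuous, convex and strictly increasing function $\beta_c$ on $[0,\infty)$, analytic on $(0,\infty)$ and with $\beta_c(0)=0$, such that
\[
\{(\delta,\beta)\in\mathcal Q\colon F^*(\delta,\beta)>0\}=\{(\delta,\beta)\in\mathcal Q\colon \beta<\beta_c(\delta)\}.
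\]
On this set $F^*$ is analytic. For $\delta>0$, $\beta_c(\delta)$ is the only solution of $\lambda_{\delta,\beta}(0)=1$, and
\[
\lim_{\beta\uparrow\beta_c(\delta)}\frac{F^*(\delta,\beta)}{\beta_c(\delta)-\beta}
=\left[\frac{\partial_\beta\lambda}{\partial_\mu\lambda}\right]_{\mu=0,\ \beta=\beta_c(\delta)}\in(0,\infty).
\]
\end{theorem}

The \emph{ballistic phase} $\mathcal B=\{(\delta,\beta)\in\mathcal Q\colon\beta\le\beta_c(\delta)\}$ includes the critical curve. The \emph{subballistic phase} is $\mathcal S=\mathcal Q\setminus\mathcal B$. Put $v=\rho=0$ on $\mathcal S$, and on $\mathcal B$ put
\[
v=\left[-\frac{1}{\partial_\mu\lambda}\right]_{\mu=\mu(\delta,\beta)},\qquad
\rho=\left[-\frac{\partial_\delta\lambda}{\partial_\mu\lambda}\right]_{\mu=\mu(\delta,\beta)}.
\]

\begin{theorem}\label{thm:lln}
For all $(\delta,\beta)\in\mathcal Q$ and $\varepsilon>0$, as $n\to\infty$,
\[
\bbP_n^{\delta,\beta}\big(|S_n-vn|>\varepsilon n\,\big|\,S_n>0\big)\to0,
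\qquad
\bbP_n^{\delta,\beta}\big(|\Omega_n-\rho n|>\varepsilon n\big)\to0 .
\]
On $\mathcal B$ we have $v\in(0,1]$ and $\rho=\partial_\delta\mu(\delta,\beta)\in(0,\infty)$, with a right-derivative on the critical curve. Both $v$ and $\rho$ are analytic in the interior of $\mathcal B$.
\end{theorem}

\subsection{Discussion}\label{ss:disc}
\mbox{}

\step{1.} The proof of Theorem~\ref{thm:main} in \cite[Section 2]{CHPP} first identifies the edge-crossing numbers with a conditioned two-species branching process with immigration. It then writes the generating function of $Z_n^*$ in terms of three matrices $A$, $\widetilde A$ and $\widehat A$. Convergence of this function is decided with a Hilbert--Schmidt estimate, the Perron--Frobenius theorem, eigenvalue perturbation, a strict inequality between the spectral radii of $\widetilde A$ and $A$, and the renewal theorem. Section~\ref{s:free} uses none of these steps. Its only outside inputs are Fekete's lemma, the diagonalisation of finite symmetric matrices and, for the size of $g$, the Berry--Esseen bound.

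From \cite{CHPP} we keep the matrix $A$, the fact that $\widetilde A$ is $A$ with shifted rows, and the supermultiplicativity of bridges. The last idea goes back to Hammersley and Welsh~\cite{HW}.

\step{2.} The binomial structure of the edge crossings was found by Knight~\cite{Kn}. The matrix $A$ appears, for the weakly self-avoiding walk, in Greven and den Hollander~\cite{GH}. Our bijection in Lemma~\ref{lem:count} is the last-exit argument of van Aardenne-Ehrenfest and de Bruijn~\cite{AB}, specialised to a line. For its use with Markov chains and their local times, see Whittle~\cite{Wh} and Huang, Kious, Sidoravicius and Tarr\`es~\cite{HKST}. Liu~\cite{Liu} obtained a related operator formula for the continuous-time weakly self-avoiding walk by supersymmetric methods.

The point here is that counting site by site removes every special case, including the starting site and the two outer regions. One norm bound then covers all paths. The resulting Proposition~\ref{prop:rate} holds for any positive weight function.

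\step{3.} The transition is first order because $\partial_\mu\lambda$ is finite at $\mu=0$. In \cite[Section 4.2]{CHPP} this is obtained from a five-step bootstrap on the tail of the eigenvector. Here it follows from the single inequality \eqref{eq:key}. For the laws of large numbers we cut the path into irreducible bridges, as in Kesten~\cite{Ke} and Ioffe and Velenik~\cite{IV}. The Markov chain used in that argument is the one in \cite{GH} and \cite{CHPP}.

\step{4.} The large deviation principles, central limit theorems and scaling results for extreme parameters in \cite{CHPP} are separate theorems, which we do not reprove.

\section{Spectral representation for the free energy}\label{s:free}

Section~\ref{ss:count} counts paths, Section~\ref{ss:rate} deduces the growth rate of $Z_n^*$, and Section~\ref{ss:concl} identifies this rate with $\mu(\delta,\beta)$. In the first two of these, $g\colon\N\to(0,\infty)$ is arbitrary and $Z^*_n$ is the last expression in \eqref{eq:Z}.

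\subsection{Deleting the last departures}\label{ss:count}

A \emph{chain} of \emph{length} $n\in\N$ is a nearest-neighbour sequence $s=(s_1,\dots,s_n)$ whose set of values is $\{1,\dots,r\}$ for some $r\in\N$. We call $r$ its \emph{width} and $(a,b,r)=(s_1,s_n,r)$ its \emph{type}. With $L(y)$ the number of visits to $y$, its \emph{weight} is
\[
w_\mu(s)=\prod_{y=1}^r\big(\tfrac12e^{-\mu}\big)^{L(y)}g(L(y)).
\]
The sequence $(S_1,\dots,S_n)$ is a translate of exactly one chain. Each chain of length $n$ arises from two walks, one for each value of $S_1$. Therefore
\begin{equation}\label{eq:chains}
e^{-\mu n}Z_n^*=2\sum_{s\text{ of length }n}w_\mu(s).
\end{equation}
The reflection $y\mapsto r+1-y$ preserves weights, so it is enough to count chains with $a\le b$. Let $T(i,j)=\ind_{\{i=j+1\}}$ be the shift on $\ell^2(\N_0)$. Both $T$ and $T^\intercal$ have norm $1$.

\begin{lemma}\label{lem:count}
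Let $\mu\in\R$, $A=A_\mu$ and $1\le a\le b\le r$. Then, as an identity in $[0,\infty]$,
\begin{equation}\label{eq:product}
\sum_{s\text{ of type }(a,b,r)}w_\mu(s)=\Big[(AT^\intercal)^{a-1}\,A^{b-a+1}\,(TA)^{r-b}\Big](0,0).
\end{equation}
\end{lemma}

\begin{proof}
Given a chain, record at each site $y$ the \emph{word} of arrows, left or right, along which the chain leaves $y$ at each visit other than the last. If this word has $i_y$ left arrows and $j_y$ right arrows, then $L(y)=i_y+j_y+1$.

The last departure from a site $y\ne b$ points towards $b$. Appending that arrow to the word at each $y\neq b$ therefore restores all the steps. The steps stay in $\{1,\dots,r\}$ and lead from $a$ to $b$, so for $1\le y<r$,
\begin{equation}\label{eq:flow}
\#\{\text{right arrows at }y\}-\#\{\text{left arrows at }y+1\}=\ind_{\{a\le y<b\}} .
\end{equation}
In terms of the words before appending, these conditions read
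\begin{equation}\label{eq:link}
i_1=j_r=0,\qquad
i_{y+1}-j_y=\begin{cases}1,&1\le y<a,\\ 0,&a\le y<b,\\ -1,&b\le y<r.\end{cases}
\end{equation}

Conversely, take any words satisfying \eqref{eq:link} and append the arrows towards $b$, so that \eqref{eq:flow} holds. Start at $a$, repeatedly follow and erase the first remaining arrow at the current site, and stop when that site has none. By \eqref{eq:flow}, the number of arrows at $y$ minus the number pointing to $y$ is $\ind_{\{y=a\}}-\ind_{\{y=b\}}$. Hence the walk can stop only at $b$.

The erased arrows then satisfy \eqref{eq:flow} too, so across each edge equally many arrows remain in the two directions. Suppose that some arrow remains, and let $y$ be a site nearest to $b$ that still has one. Then $y\ne b$, and the last arrow at $y$ remains and points towards $b$. So an arrow also remains at the neighbour of $y$ nearer to $b$, a contradiction. Thus all arrows are used. The walk is a chain of type $(a,b,r)$ with the given words, and it is the only one, since any such chain follows the same rule.

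There are $\binom{i+j}{i}$ words with $i$ left and $j$ right arrows. By \eqref{eq:A}, the left-hand side of \eqref{eq:product} is therefore the sum of $\prod_{y=1}^rA(i_y,j_y)$ over all solutions of \eqref{eq:link} in $\N_0$. The three cases in \eqref{eq:link} insert $T^\intercal$, the identity and $T$, respectively, between consecutive factors $A$.
\end{proof}

\subsection{The growth rate}\label{ss:rate}

\begin{proposition}\label{prop:rate}
For every $g\colon\N\to(0,\infty)$, with the convention $\inf\emptyset=\infty$,
\[
\lim_{n\to\infty}\frac1n\log Z_n^*=m,\qquad\text{where}\quad m=\inf\{\mu\in\R\colon\lambda(\mu)\le1\}.
\]
\end{proposition}

\begin{proof}
There are three steps.

\step{1.} By \eqref{eq:product} and reflection, the chains of any one type with width $r$ have total weight at most $\lambda(\mu)^r$. At most $n^3$ types occur at length $n$. If $\lambda(\mu)\le1$, then \eqref{eq:chains} gives
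\[
Z_n^*\le 2n^3e^{\mu n}.
\]
Hence $\limsup_n n^{-1}\log Z_n^*\le m$.

\step{2.} A \emph{bridge} is a chain of type $(1,r,r)$ for some $r$. Let $B_n>0$ be the total $w_0$-weight of the bridges of length $n$. Two bridges placed side by side and joined by a right step form a bridge, and their weights multiply because they share no site. So $B_{k+n}\ge B_kB_n$, and by Fekete's lemma $\varphi=\lim_n n^{-1}\log B_n$ exists in $(-\infty,\infty]$. Since $Z_n^*\ge B_n$, we have $\liminf_n n^{-1}\log Z_n^*\ge\varphi$.

\step{3.} It remains to show that $m\le\varphi$. Let $\mu>\varphi$ and $A=A_\mu$. By \eqref{eq:product},
\[
\sum_{r\in\N}A^r(0,0)=\sum_{n\in\N}e^{-\mu n}B_n<\infty .
\]
All entries of $A$ are positive and $A(0,i)A^r(i,j)A(j,0)\le A^{r+2}(0,0)$, so $A^r(i,j)\to0$ as $r\to\infty$ for all $i,j$. Let $D$ be a finite upper-left corner of $A$. Then $0\le D^r(i,j)\le A^r(i,j)$, so $D^r\to0$. As $D$ is a finite symmetric matrix, this implies $\|D\|<1$. Hence $\lambda(\mu)\le1$, and so $m\le\mu$.
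\end{proof}

\subsection{Conclusion}\label{ss:concl}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the charged polymer, Lemma~\ref{lem:g} gives $c\,\ell^{-1/2}\le g(\ell)\le C\ell^{-1/2}$. We show that $m=\mu(\delta,\beta)$.

Let $\mu<0$. Since $\binom{2i}{i}\ge4^i/(2i+1)$,
\[
\lambda(\mu)\ge A_\mu(i,i)\ge\tfrac12c\,(2i+1)^{-3/2}e^{|\mu|(2i+1)}\to\infty,\qquad i\to\infty .
\]
Hence $m\ge0$.

To treat $\mu\ge0$, note that $U$ is symmetric and that its rows sum to $1$, by the negative binomial series. For bounded $h$ put $U_h(i,j)=h(i+j+1)U(i,j)$. By Cauchy--Schwarz, $\sum_{i,j}U(i,j)|x_i||x'_j|\le\|x\|\|x'\|$ for $x,x'\in\ell^2(\N_0)$, so
\begin{equation}\label{eq:schur}
\|U_h\|\le\sup_{\ell\in\N}|h(\ell)|.
\end{equation}
We have $A_\mu=U_{h_\mu}$ with $h_\mu(\ell)=e^{-\mu\ell}g(\ell)$. Since $g(\ell)\to0$, the map $\mu\mapsto h_\mu$ is continuous on $[0,\infty)$ in the supremum norm. So $\lambda$ is finite and continuous on $[0,\infty)$. Comparing entries, we get $\lambda(\mu+t)\le e^{-t}\lambda(\mu)$ for $t\ge0$, so $\lambda$ decreases strictly to $0$.

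Consequently, $m$ is the unique root of $\lambda(\mu)=1$ if $\lambda(0)\ge1$, and $m=0$ otherwise. That is, $m=\mu(\delta,\beta)$. By Proposition~\ref{prop:rate} and \eqref{eq:Z}, $F$ exists and $F^*=\mu(\delta,\beta)\ge0$. We have $F\le0$ because $H_n\ge0$. Finally, $\log Z_n^*$ is convex in $(\delta,\beta)$ by \eqref{eq:Z} and H\"older's inequality, and hence so is $F^*$.
\end{proof}

\section{Phase transition: proof of the remaining theorems}\label{s:phase}

Section~\ref{ss:eig} computes the derivatives of $\lambda$. Section~\ref{ss:curve} proves Theorem~\ref{thm:curve}, and Section~\ref{ss:lln} proves Theorem~\ref{thm:lln}.

\subsection{The top eigenvalue}\label{ss:eig}

Let $(\mu,\delta,\beta)$ range over $\mathcal D=[0,\infty)\times\R\times(0,\infty)$, and write $A=A_\mu$. By \eqref{eq:schur}, truncating $h_\mu$ approximates $A$ in norm by matrices of finite rank, so $A$ is compact. We use two standard facts.
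\begin{itemize}
\item[(a)] For a compact symmetric operator on $\ell^2(\N_0)$ with positive entries, the norm $\lambda$ is a simple eigenvalue, it has a unit eigenvector $\nu$ with positive entries, and all other eigenvalues are smaller in modulus (apply \cite[Theorem XIII.43]{RS} to $A^2$). In particular, $\|Ax\|=\lambda\|x\|$ only for multiples $x$ of $\nu$.
\item[(b)] If a self-adjoint operator depends continuously in norm on some parameters, then so do a simple isolated eigenvalue and its eigenprojection. The same holds for analytic dependence, and then $\partial\lambda=\langle\nu,(\partial A)\nu\rangle$ (see \cite[Chapters IV and VII]{Ka}).
\end{itemize}
The function $g(\ell)$ is holomorphic in $(\delta,\beta)$ for $\operatorname{Re}\beta>0$. By Lemma~\ref{lem:g} and Cauchy's estimates, $g$ and each of its derivatives in $(\delta,\beta)$ are $O(\ell^{-1/2})$, locally uniformly. By \eqref{eq:schur}, the operators $A$, $\partial_\delta A$ and $\partial_\beta A$ are therefore norm-continuous on $\mathcal D$. Moreover, $A$ is analytic in all three parameters for $\mu>0$, and in $(\delta,\beta)$ for $\mu=0$. By (b), $\lambda$ is analytic in the same sense, and $\nu$ is continuous on $\mathcal D$.

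\begin{lemma}\label{lem:deriv}
The three partial derivatives of $\lambda$ are finite and continuous on $\mathcal D$. We have $\partial_\beta\lambda<0$, $\partial_\delta\lambda=\langle\nu,(\partial_\delta A)\nu\rangle$, and
\begin{equation}\label{eq:dmu}
-\partial_\mu\lambda=\sum_{i,j}(i+j+1)\,\nu_iA(i,j)\nu_j=\lambda\sum_i(2i+1)\nu_i^2 .
\end{equation}
\end{lemma}

\begin{proof}
The claims about $\delta$ and $\beta$ follow from (b) and $\partial_\beta g(\ell)<0$. The second equality in \eqref{eq:dmu} follows from symmetry and $A\nu=\lambda\nu$, and the first holds for $\mu>0$ by (b). Since $A(i,j)\le C(i+1)^{-1/2}U(i,j)$, the eigenvalue equation gives
\begin{equation}\label{eq:key}
\sqrt{i+1}\;\nu_i\le C\lambda^{-1}\,(U\nu)_i .
\end{equation}
When the parameters range over a compact subset of $\mathcal D$, the vector $U\nu$ ranges over a compact subset of $\ell^2(\N_0)$. So the last series in \eqref{eq:dmu} converges locally uniformly, and its sum is finite and continuous on $\mathcal D$. By the mean value theorem, \eqref{eq:dmu} extends to $\mu=0$.
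\end{proof}

\subsection{Critical curve and order of the transition}\label{ss:curve}

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
By Theorem~\ref{thm:main}, $F^*>0$ if and only if $\lambda(0)>1$. By \eqref{eq:schur}, $\lambda(0)\le\sup_\ell g(\ell)$. If $\delta=0$, then $g(\ell)<1$ and $g(\ell)\to0$, so $\lambda(0)<1$ for all $\beta>0$. We put $\beta_c(0)=0$.

Let $\delta>0$. As $\beta\uparrow\infty$, $g(\ell)$ decreases to $\bbP(\Omega_\ell=0)<1$ for each $\ell$, and $g(\ell)\to0$ as $\ell\to\infty$ uniformly in $\beta\ge1$. So $\lambda(0)<1$ for large $\beta$. As $\beta\downarrow0$, $A_0(i,i)$ tends to $M(\delta)^{2i+1}U(i,i)$, which exceeds $1$ for large $i$ because $M(\delta)>1$. So $\lambda(0)>1$ for small $\beta$. Since $\partial_\beta\lambda<0$, the equation $\lambda_{\delta,\beta}(0)=1$ has a unique solution $\beta_c(\delta)\in(0,\infty)$, and $F^*>0$ precisely when $\beta<\beta_c(\delta)$.

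The set $\{F^*=0\}$ is convex, so $\beta_c$ is convex. A convex function on $[0,\infty)$ that vanishes at $0$ and is finite and positive elsewhere is continuous and strictly increasing. The implicit function theorem gives the analyticity of $\beta_c$ on $(0,\infty)$ and of $F^*$ below the curve. Below the curve it also gives
\begin{equation}\label{eq:grad}
\partial_\beta F^*=-\frac{\partial_\beta\lambda}{\partial_\mu\lambda},\qquad
\partial_\delta F^*=-\frac{\partial_\delta\lambda}{\partial_\mu\lambda},\qquad\text{evaluated at }\mu=F^*(\delta,\beta).
\end{equation}
Being convex and finite on $\R\times(0,\infty)$, $F^*$ is continuous. By Lemma~\ref{lem:deriv}, both expressions in \eqref{eq:grad} extend continuously to $\mathcal B$, and the first stays strictly negative. The mean value theorem now gives the stated limit.
\end{proof}

\subsection{Laws of large numbers for the speed and the charge}\label{ss:lln}

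\begin{proof}[Proof of Theorem~\ref{thm:lln}]
There are five steps. The last three concern the ballistic phase.

\step{1. Properties of $v$ and $\rho$.} On $\mathcal B$ we have $\lambda=1$ at $\mu=\mu(\delta,\beta)$, so $v\in(0,1]$ by \eqref{eq:dmu}. The entries of $A$ are convex in $\delta$, and hence so is $\lambda=\sup\{\langle x,Ax\rangle\colon x\ge0,\ \|x\|=1\}$. Since $\lambda_{0,\beta}(\mu)<1=\lambda_{\delta,\beta}(\mu)$, we get $\partial_\delta\lambda>0$, and so $\rho>0$. The identity $\rho=\partial_\delta\mu(\delta,\beta)$ follows from \eqref{eq:grad} and its extension to $\mathcal B$. Analyticity in the interior follows from that of $\lambda$ and $F^*$.

\step{2. Subballistic phase.} Here $\lambda(0)<1$. A walk with $|S_n|>\varepsilon n$ gives a chain of width at least $\varepsilon n$. By \eqref{eq:product}, such walks contribute at most $2n^3\lambda(0)^{\varepsilon n}$ to $Z_n^*$. Walks with $S_n>0$ contribute at least $B_n$, which is $e^{o(n)}$ because the proof of Proposition~\ref{prop:rate} gives $\varphi=m=0$. This settles the speed.

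For small $t>0$ we still have $\lambda_{\delta\pm t,\beta}(0)<1$. By \eqref{eq:Z} and Theorem~\ref{thm:main}, $\bbE_n^{\delta,\beta}[e^{\pm t\Omega_n}]=e^{o(n)}$, and Markov's inequality settles the charge.

\step{3. Chains without cuts.} From now on $(\delta,\beta)\in\mathcal B$ and $\mu=\mu(\delta,\beta)$, so that $\lambda=1$. Consider chains with $a\le b$. A \emph{cut} is an edge crossed exactly once, that is, an edge $\{y,y+1\}$ with $a\le y<b$ and $j_y=0$. Let $\Pi$ be the projection that sets coordinate $0$ to zero. The cut-free chains of type $(a,b,r)$ have the total weight \eqref{eq:product} with $A^{b-a+1}$ replaced by $A(\Pi A)^{b-a}$.

For $V\in\{T,\Pi\}$ we have $\|AVA\|<1$. Indeed, this compact operator attains its norm. If the norm were $1$, then (a) would force the maximising unit vector to be $\pm\nu$, and then $V\nu=\pm\nu$. This is impossible, because $(V\nu)_0=0<\nu_0$. Hence $\|(VA)^2\|<1$ and $\sum_k\|(VA)^k\|<\infty$. Summing over types, we see that \emph{the cut-free chains have finite total weight}.

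\step{4. Bridges without cuts.} Attach charges to the chains of length $n$ by means of the measure
\[
W(s,d\omega)=\big(\tfrac12e^{-\mu}\big)^n\,e^{\delta\Omega_n-\beta H_n}\,\bbP(d\omega_1)\cdots\bbP(d\omega_n),
\]
where $H_n$ is computed along $s$. Its marginal on chains is $w_\mu$.

The matrix $p(i,j)=A(i,j)\nu_j/\nu_i$ is stochastic and irreducible, with invariant law $(\nu_i^2)$, and so it is positive recurrent. For a cut-free bridge, $(i_1,\dots,i_r,i_{r+1})$ with $i_{r+1}=0$ is an excursion from $0$. The bridges with a given excursion have total weight $\prod_yA(i_y,i_{y+1})=\prod_yp(i_y,i_{y+1})$. So $W$ is a \emph{probability measure} on cut-free bridges. Write $R$, $N$ and $Y$ for the width, length and total charge under this law, and $E$ for its expectation.

By the cycle formula for the invariant law, an excursion makes on average $\nu_iA(i,j)\nu_j/\nu_0^2$ transitions from $i$ to $j$. Each of them accounts for one site, for $\ell=i+j+1$ monomers, and for a charge with conditional mean $\partial_\delta g(\ell)/g(\ell)$. The absolute value of this charge has conditional mean at most $C'/g(\ell)$, where $C'=\sup_x|x|e^{\delta x-\beta x^2}$. So $E|Y|\le C'\nu_0^{-2}\langle\nu,U\nu\rangle<\infty$, and Lemma~\ref{lem:deriv} yields
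\[
(ER,\,EN,\,EY)=\nu_0^{-2}\,(1,\,-\partial_\mu\lambda,\,\partial_\delta\lambda).
\]
Thus $EN<\infty$, $v=ER/EN$ and $\rho=EY/EN$.

\step{5. Renewal.} Splitting a chain at its cuts gives pieces on disjoint intervals, so $W$ factorises. Let $(R_k,N_k,Y_k)_{k\in\N}$ be i.i.d.\ copies of $(R,N,Y)$. The mass of the bridges of length $n$ equals the probability that $N_1+\dots+N_k=n$ for some $k$. Since $N=1$ has positive probability, this mass tends to $1/EN>0$ by the renewal theorem \cite[Vol.~I, Chapter XIII]{Fe}.

Call a charged chain of length $n$ with $a\le b$ \emph{bad} if $|b-a-vn|>\varepsilon n$ or $|\Omega_n-\rho n|>\varepsilon n$. We claim that the bad chains have mass $o(1)$. By Step~3, the cut-free chains of length $n$ have mass $o(1)$. Every other chain splits uniquely into a cut-free head ending at its rightmost site, $k\ge0$ cut-free bridges, and a cut-free tail starting at its leftmost site.

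Fix the head and the tail with their charges, and let $n_0$ be their combined length. The mass of the middle parts that give a bad chain is at most $1$. For large $n$ it is at most the probability that, for some $k$,
\[
\sum_{q\le k}N_q=n-n_0\qquad\text{and}\qquad
\max\Big\{\Big|\sum_{q\le k}R_q-vn\Big|,\ \Big|\sum_{q\le k}Y_q-\rho n\Big|\Big\}>\tfrac12\varepsilon n .
\]
This probability tends to $0$ by the strong law of large numbers. Heads and tails have finite total mass by Step~3, so dominated convergence proves the claim.

Under $\bbP_n^{\delta,\beta}$, the charged chain has law proportional to $W$ restricted to length $n$. The normalisation is at least the mass of the bridges, which stays away from $0$. Since $|S_n|$ and $|b-a|$ differ by $1$, the claim and reflection give $|S_n|/n\to v$ and $\Omega_n/n\to\rho$ in probability. As $v>0$, symmetry gives $\bbP_n^{\delta,\beta}(S_n>0)\to\frac12$, and the conditional statement follows.
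\end{proof}

\appendix

\section{Size of the weight function}\label{app}

\begin{lemma}\label{lem:g}
For $\delta\in\R$ and $\beta>0$ there are $c,C\in(0,\infty)$ such that $c\,\ell^{-1/2}\le g(\ell)\le C\ell^{-1/2}$ for all $\ell\in\N$. The upper bound holds for $|g(\ell)|$ uniformly on compact subsets of $\{(\delta,\beta)\in\mathbb C^2\colon\operatorname{Re}\beta>0\}$.
\end{lemma}

\begin{proof}
The charges have a finite third moment. By the Berry--Esseen theorem \cite[Vol.~II, Section XVI.5]{Fe}, there is a $\kappa<\infty$ such that, for all $\ell\in\N$ and all intervals $I$,
\[
\Big|\bbP(\Omega_\ell\in I)-\int_I\frac{e^{-x^2/2\ell}}{\sqrt{2\pi\ell}}\,dx\Big|\le\kappa\,\ell^{-1/2}.
\]
Every unit interval thus has probability at most $(\kappa+1)\ell^{-1/2}$, and so
\[
|g(\ell)|\le(\kappa+1)\,\ell^{-1/2}\sum_{k\in\Z}\ \sup_{k\le x\le k+1}\big|e^{\delta x-\beta x^2}\big|.
\]
The sum is bounded on compact sets of parameters. For the lower bound, take $K=3(\kappa+1)$ and $\ell\ge K^2$. Then
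\[
\bbP(|\Omega_\ell|\le K)\ge\big(2K(2\pi e)^{-1/2}-\kappa\big)\ell^{-1/2}\ge\ell^{-1/2},
\]
so $g(\ell)\ge e^{-|\delta|K-\beta K^2}\ell^{-1/2}$. The finitely many remaining values of $g$ are positive.
\end{proof}

\end{document}
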